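\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{The energy flux of Kelvin waves and a limit on the steepness of their spectrum in superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinetic theories of Kelvin wave (KW) turbulence truncate the Hamiltonian at sixth order and assume random phases. We derive a restriction on the KW cascade that needs neither step. For the complete Biot-Savart equation with an isotropic core, and a vortex line of bounded slope, we bound the mean energy flux by the sixth power of the slope increments. The four-wave terms and the large-scale tilt of the line drop out of the bound. As a first application we obtain an Onsager-type theorem: the dissipation can remain finite for vanishing friction and core size only if the sixth-order structure function of the slope has exponent $\zeta_6\le2$. Without intermittency this excludes every energy spectrum steeper than $k^{-5/3}$. Secondly, we show that a phase-locked resonant sextet attains the bound up to logarithms, so that the sixth power cannot be raised.
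\end{abstract}

\maketitle

\section*{Physical background, method and summary of results}

\subsection{Kelvin waves (KWs) and the dispute over their spectrum}

Near zero temperature, the energy of superfluid turbulence is thought to reach the dissipative scales by way of KWs on the vortex lines~\cite{S95}. Four-wave resonances of KWs are trivial, so their kinetic theory begins with six-wave scattering. Kozik and Svistunov (KS) took this scattering to be local in wave number and found the spectrum $E(k)\propto k^{-7/5}$~\cite{KS04}. Laurie, L'vov, Nazarenko and Rudenko~\cite{LLNR} calculated the six-wave coefficient and found it to be linear in each small wave number. They inferred that the KS spectrum is nonlocal and that KWs obey a simple Local Nonlinear Equation. This led L'vov and Nazarenko (LN) to $E(k)\propto k^{-5/3}$~\cite{LN}.

The linear asymptote was contested because it conflicts with invariance under tilts of the line~\cite{KS10,Sonin}. KS have recently traced it to a core cutoff imposed along a fixed axis, and have shown that with an isotropic cutoff the collision integral converges on their spectrum~\cite{KS26}. That is the closest earlier work, and we use its Hamiltonian.

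All these calculations of the spectrum concern the kinetic equation. They leave three questions open:\\
-- Does the Biot-Savart equation itself, with no statistical hypothesis, restrict the spectra that can carry a flux?\\
-- Do the four-wave terms and the tilt drop out of the flux at finite amplitude, when the tilt is much larger than the slope of the short waves?\\
-- Does the exponent $5/3$, reported in simulations~\cite{Krs,BL}, keep any meaning once the symmetry is respected?

We answer them for a single vortex line that stays a graph over its axis. Reconnections and neighboring vortices are not considered.

\subsection{Equation of motion and energy flux}

The line is $\B r=(x,y,z)$, where $w(z,t)=x+iy$ is smooth and periodic in $z$ with any period. Its slope is $\theta=\partial_zw$ and its unit tangent is $\B t$. In units where the circulation is $4\pi$, it moves with velocity
\be\label{BS}
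\B v+\B u\,,\qquad \B v(\B r)=\int\frac{d\B r'\times(\B r-\B r')}{(|\B r-\B r'|^2+a^2)^{3/2}}\,.
\ee
Here $a$ is the core size, and $\B u$ is an arbitrary smooth periodic velocity that represents forcing and damping. We write $\av{\cdot}$ for the mean over $z$, and an overbar for the mean over $z$ and over $0\le t\le t_0$.

The identity
\be
\frac1{\sqrt{R^2+a^2}}=\int_0^\infty g_\lambda(\B R)\,dm(\lambda)\,,\qquad
g_\lambda=\frac{2e^{-R^2/\lambda^2}}{\sqrt\pi\,\lambda}\,,\qquad dm=e^{-a^2/\lambda^2}\frac{d\lambda}\lambda\,,
\ee
separates the scales. Define
\be\label{L}
\B A_\lambda(\B x)=\int g_\lambda(\B x-\B r')\,d\B r'\,,\qquad \B v_\lambda=\nabla\times\B A_\lambda\,,\qquad
L_\lambda=\tfrac12\av{\B A_\lambda\cdot\partial_z\B r}-1\,.
\ee
Then $\B v=\int\B v_\lambda\,dm$, and $L_\lambda$ is the excess length of the line seen at resolution $\lambda$. The energy per unit length and its large-scale part are
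\be\label{HF}
H=\int_0^\infty L_\lambda\,dm\,,\qquad F_\ell=\int_0^\infty L_{\max(\lambda,\ell)}\,dm\,.
\ee
By \Eq{om} below, $F_\ell$ counts a weak wave with weight $1+O(k^2\ell^2)$ if $k\ell\ll1$, and with weight of order $(k\ell)^{-2}$, up to logarithms, if $1/\ell\ll k\ll1/a$. The \emph{energy flux} $\Pi_\ell$ is the rate at which the motion with velocity $\B v$ decreases $F_\ell$.

\subsection{The new bound on the energy flux}

Suppose that $|\theta|\le1/10$, and that for some length $\ell_0$ and some exponent $1/3\le h<2/5$,
\be\label{hyp}
S_6(r)\equiv\overline{|\theta(z+r)-\theta(z)|^6}\le\ep(r)^6\quad\text{for all }r>0\,,\qquad \ep(r)\equiv(r/\ell_0)^h\,.
\ee
Put $U^2=\overline{|\B u|^2}$ and $\Lambda=\ln(\ell/a)$. Our main result is that for every $\ell\ge\max(3a,\sqrt{a\ell_0})$,
\be\label{main}
\boxed{\ \big|\overline{\Pi_\ell}\big|\le C\Lambda^{C}\left[\frac{\ep(\ell)^6}{\ell^2}+\frac{\ep(\ell)^3\,U}{\ell}+\frac1{t_0}\right]\ }
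\ee
where $C$ depends only on $h$. The bound has three features.
\begin{description}
\item \emph{No closure.} It holds for each individual solution of \Eq{BS}. Nothing is assumed about the phases, and no terms are discarded in an expansion in $\theta$ or in $1/\Lambda$.
\item \emph{Locality.} Only increments of the slope enter. There is no term $|\theta|^2\ep^4/\ell^2$, which a tilt-induced four-wave coupling of the LN type would allow.
\item \emph{A threshold.} For $h>1/3$ the first two terms vanish as $\ell\to0$. If $S_6\propto r^{\zeta_6}$, a steady cascade to arbitrarily small scales therefore requires
\be\label{z6}
\zeta_6\le2\,.
\ee
\end{description}
The precise form of the last statement is \Eq{diss}. Without intermittency $E(k)\propto k^{-1-2h}$. The KS spectrum has $h=1/5$ and satisfies \eq{z6}. The LN exponent gives $h=1/3$ and lies exactly on the threshold.

\subsection{Earlier methods and plan of the paper}

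Inequality \eq{z6} is a KW counterpart of Onsager's condition $\zeta_3\le1$ for the Euler equation~\cite{Ons,Ey,CET}, and \Eq{diss} is modeled on its viscous version~\cite{DE}. Onsager's approach has been applied to the three-dimensional fields of a quantum fluid~\cite{Tan} (see also \cite{KLN}), which is a different problem from that of the line. Removing non-resonant quartets is standard in wave turbulence~\cite{ZLF}. We do it by correcting the energy rather than the variables, as was done for the cubic Schr\"odinger equation in \cite{KT,CCT} and for a quasilinear equation in \cite{HITW}. The idea that short waves cannot feel a uniform tilt is due to \cite{KS10}.

Section~\ref{s:ham} finds the four-wave part of the flux. Section~\ref{s:elim} removes it and proves \Eq{main}. Section~\ref{s:app} gives the applications. Two sets of estimates are proved in the Appendices.

\section{\label{s:ham}Hamiltonian structure of the flux}

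\subsection{Introduction to the problem}

The expansion of $\Pi_\ell$ begins with a quartic term of size $\ep^4/\ell^2$, which by itself would put the threshold at $h=1/2$. Quartets are non-resonant, so this term is a time derivative up to a sextic remainder. In a fixed frame, however, the remainder contains $|\theta|^2\ep^4/\ell^2$, with $\theta$ the total tilt. As a power of $\ell$ this is no smaller than the term removed.

We therefore measure each wave from an axis that follows the line. Two things must then be shown: that the motion of the axes costs only six \emph{increments} of the slope, and that a quartic form built on such axes reproduces the exact flux to the same accuracy.

\subsection{Exact expression for the flux}

Varying \Eq{L} gives
\be\label{var}
\delta L_\lambda=\av{\delta\B r\cdot(\partial_z\B r\times\B v_\lambda)}=\av{\B N_\lambda\cdot\partial_z\delta\B r},\qquad
\B N_\lambda(z)=\B A_\lambda+\iint_{z'<z<z''}\nabla g_\lambda(\B r''-\B r')\;d\B r'\!\cdot d\B r''\,.
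\ee
Writing transverse vectors as complex numbers, the motion with velocity $\B v_\lambda$ is the Hamiltonian flow
\be\label{flow}
\partial_tw=v_{\lambda\perp}-v_{\lambda z}\theta=i\,\partial_zN_{\lambda\perp}=-2i\,\delta L_\lambda/\delta w^*\,.
\ee

A chord $\B r''-\B r'$ is fixed by $z''-z'$ and by the mean slope between its ends. This gives the following property of the fields on the line, which we call (S).

\emph{Each of $\B N_\lambda$, $\lambda\B v_\lambda$ and $\lambda^2\partial_z\B v_\lambda$ is an average, over points in a Gaussian window of width $\lambda$, of a smooth function of the slopes at these points and of the mean slopes between them. On any straight line the three quantities equal $\B t$, $0$ and $0$. Their transverse components are odd in $\theta$ and their axial components are even.}

Here $\partial_z$ is the derivative along the line. The parities follow from a rotation by $\pi$ about the axis.

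The flux is the growth rate of $H-F_\ell=\int_0^\ell(L_\lambda-L_\ell)\,dm$. This functional is conserved by its own flow, so only the flow of $F_\ell$ contributes:
\be\label{Pi}
\Pi_\ell=\int_0^\ell dm(\lambda)\int_0^\infty dm(\nu)\;\Pi_{\lambda,\max(\nu,\ell)}\,,\qquad
\Pi_{\lambda\mu}=\av{(\B N_\lambda-\B N_\ell)\cdot\partial_z\B v_\mu}.
\ee
We estimate one $\Pi_{\lambda\mu}$ at a time, and \emph{take $\mu$ as the unit of length} until \Sec{ss:sum}. Thus $\lambda\le\ell\le1$. The sign $\lesssim$ hides a constant times a fixed power of $\ln(\mu/a)$. For a wave number $q$ we write $\ep_q=\ep(1/q)$.

\subsection{Four-wave part of the flux}

With $\theta=\sum\theta_ke^{ikz}$, the expansion of \Eq{L} is
\be
L_\lambda=\frac12\sum_k\frac{\omega_\lambda(k)}{k^2}|\theta_k|^2+\sum_{\Delta k=0}T_\lambda\,\theta_{k_1}\theta_{k_2}\theta_{k_3}^*\theta_{k_4}^*+\dots,
\ee
where $\Delta k=k_1+k_2-k_3-k_4$. We define $\Delta\omega$ in the same way. By scaling, $\omega_\lambda(k)=\lambda^{-2}\omega_1(\lambda k)$ and $T_\lambda(k_j)=T_1(\lambda k_j)$. Put
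\[
G(k)=e^{-k^2/4},\qquad s=k_1+k_2,\qquad p=k_1-k_3,\qquad p'=k_1-k_4\,.
\]
The Gaussian integrals give
\begin{align}
\omega_1(k)&=2k^2G(k)-4[1-G(k)]=k^2-\tfrac38k^4+\dots,\label{om}\\
k_1k_2k_3k_4\,T_1&=1-\sum_j\Big(1+\frac{sk_j}4\Big)G(k_j)+\Big(1+\frac{s^2}4\Big)G(s)\nonumber\\
&\quad+\Big(1+\frac{k_1k_4+k_2k_3}4\Big)G(p)+\Big(1+\frac{k_1k_3+k_2k_4}4\Big)G(p')\,.\label{T}
\end{align}
The right-hand side of \Eq{T} vanishes with each $k_j$, and $T_1$ is smooth. The KW frequency is $\omega=\int\omega_\lambda\,dm$. On the plane $\Delta k=0$,
\be\label{Om}
\Delta\omega_\lambda=2pp'\,\Omega_\lambda\,,\qquad\Omega_\lambda=\frac12\int_0^1\!\!\int_0^1\omega_\lambda''(k_1-\tau p-\tau'p')\,d\tau\,d\tau'\,.
\ee

The quantity $\Pi_{\lambda1}$ is the Poisson bracket of $L_\lambda-L_\ell$ with $L_1$. Their quadratic parts commute, so $\Pi_{\lambda1}$ has no quadratic part. Its quartic coefficient is
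\be\label{f}
f=-2i\,pp'\,b\,,\qquad b=\Omega_1(T_\lambda-T_\ell)-(\Omega_\lambda-\Omega_\ell)\,T_1\,.
\ee
The integral of the flux density over a period is invariant under rotations. An infinitesimal tilt acts as $\theta\to\theta-\eta+O(\eta\theta^2)$. The lowest nonvanishing part of the flux, the quartic one, is therefore unchanged when a constant is added to $\theta$. Hence
\be\label{ward}
b=0\quad\text{whenever one }k_j=0\,.
\ee

\subsection{Size of the four-wave coefficient}

Choose an even partition of unity $\sum_q\chi(k/q)=1$, where $q$ runs over the integer powers of 2 and $\chi$ is supported in $1/2\le|k|\le2$. We take all cutoffs in the Gevrey class of order 2. The kernel $\psi_q(z)$ of $\chi(k/q)$ then decays as $\exp(-{\rm const}\sqrt{q|z|})$.

A \emph{block} is a choice $(q_1,\dots,q_4)$ of bands for the four waves. A wave with $q_j\le1$ is called \emph{long}. Blocks with the same $K_j=\max(q_j,1)$ form a \emph{class}. We keep only the classes that meet the plane $\Delta k=0$, and in these the two largest $K_j$ are comparable.

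In each class, the two waves with the largest $K_j$ form the \emph{hard pair}. One of them, with the maximal value $K$, is the \emph{anchor}. The other two waves form the \emph{soft pair}, with values $Q\ge P$. Ties are broken arbitrarily. We set
\be
Q'=\begin{cases}Q&\text{if the hard pair consists of one $\theta$ and one $\theta^*$,}\\ K&\text{otherwise.}\end{cases}
\ee

On a block, a coefficient can be written as $M(k)=\int e^{i(k_1d_1+k_2d_2-k_3d_3-k_4d_4)}\,d\C K(\B d)$. Let $\|M\|$ be the infimum of $\int\mathsf n\,|d\C K|$ over such representations, with the weight
\be\label{wt}
\mathsf n(\B d)=\max_jn_j^{\,3h+1/3}\;\prod_jn_j^{1/6}\,,\qquad n_j=1+q_j|d_j|\,.
\ee
This norm is submultiplicative. Put
\be
\gamma=3h+\tfrac23\le5h<2\,,\qquad\sigma=\min(1,K\ell)\prod_{j\ \rm long}q_j\,.
\ee

Appendix~\ref{a:sym} proves the following. In each class $f$ has an extension $\tilde f$ off the plane $\Delta k=0$, even under the reversal of all $k_j$, such that on each block
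\be\label{fb}
\|\tilde f\|\lesssim\sigma P^{\gamma-1}\,.
\ee
Without the weight $\mathsf n$ the bound is $\sigma$. Moreover, if $K\le c_0/a$, where $c_0$ is a small absolute constant, then
\be\label{div}
\tilde f=-i\,\Delta\omega\;c-i\,\Delta k\;c'\,,\qquad K\|c\|+\|c'\|\lesssim\sigma P^\gamma/Q'\,.
\ee

\section{\label{s:elim}Elimination of the four-wave flux at finite amplitude}

\subsection{Wave amplitudes in local frames}

Let $\B X_K(\xi)$ be $\B r(z)$ smoothed around $z=\xi$ with a fixed smooth, even, nonnegative kernel supported in $|z-\xi|\le1/K$. Let $\B e_K(\xi)$ be the unit tangent of this curve. Since $|\theta|\le1/10$, the vortex is a graph over each of these directions.

For an axis through $\B X$ along $\B e$, let $\zeta=\B e\cdot(\B r-\B X)$ be the abscissa, and let $w^e(\zeta)$ and $\theta^e(\zeta)$ be the displacement and the slope. The local wave amplitude is
\be\label{Th}
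\Theta_q(d;\B e,\B X)=\int\psi_q(d-\zeta)\,\theta^e(\zeta)\,d\zeta\,.
\ee
For a block, put $K_j'=K$ for the hard pair and $K'_j=Q'$ for the soft pair, and define
\be\label{cor}
\C C(\B d,t)=\av{|\partial_\xi\B X_K|\;\Theta_1\Theta_2\Theta_3^*\Theta_4^*},\qquad\Theta_j=\Theta_{q_j}(d_j;\B e_{K_j'},\B X_K)\,.
\ee
Each axis carries as many factors $\Theta$ as $\Theta^*$, so the choice of transverse basis does not matter. Finally, put $\C G[M]=\int\C C\,d\C K$. This depends only on the values of $M$ on the block. It is the quartic form with coefficient $M$, evaluated in the local frames.

Appendix~\ref{a:loc} shows that $\C C$ nearly obeys the equations of a correlator of free waves:
\be\label{eqs}
\overline{\Big|\sum_j\partial_{d_j}\C C\Big|}\lesssim\mathsf n\,\C E\,,\qquad
\overline{\big|(\partial_t+i\Delta\omega)\,\C C\big|}\lesssim\mathsf n\,K\Big(\C E+\frac U{\ep_K}\prod_j\ep_{q_j}\Big).
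\ee
Here $\Delta\omega$ acts on $\B d$ as a Fourier multiplier, and
\be\label{E}
\C E=\Big(\sum_jK_j'\,\ep_{K_j'}\,\ep_{q_j}\Big)\prod_j\ep_{q_j}\,.
\ee

\subsection{The quartic form as a time derivative}

Equations \eq{div} and \eq{eqs} give, on each block with $K\le c_0/a$,
\be
\overline{\Big|\C G[\tilde f]-\frac d{dt}\C G[c]\Big|}\lesssim\frac{\sigma P^\gamma}{Q'}\Big(\C E+\frac U{\ep_K}\prod_j\ep_{q_j}\Big).
\ee
A long wave contributes at worst $q_j\ep_{q_j}^2\propto q_j^{1-2h}$, so the sum over the blocks of a class converges. The class contributes at most
\be\label{class}
\min(1,K\ell)\,\frac{P^\gamma}{Q'}\Big[\big(K\ep_K^2+Q'\ep_{Q'}\ep_P\big)\ep_K+U\Big]\ep_K\ep_Q\ep_P
\lesssim\min(1,K\ell)\big[K^\gamma\ep_K^6+K^{\gamma-1}\ep_K^3U\big].
\ee
Indeed, the left-hand side is largest at $P=Q=Q'$. It is then nondecreasing in $Q$, because $\gamma\ge1+2h>4h$.

The two terms on the right scale as $K^{2/3-3h}$ and $K^{-1/3}$. Both exponents lie in $(-1,0)$, so the sum over classes is dominated by $K\sim1/\ell$. Also $|\C C|\lesssim1$, since the slopes are bounded. Hence $\sum|\C G[c]|\lesssim\sum\min(1,K\ell)K^{\gamma-2}\lesssim\ell^{2-\gamma}$ at all times.

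Write $\Pi^{(4)}$ for the sum of $\C G[\tilde f]$ over all blocks with $K\le c_0/a$. We have shown that
\be\label{step1}
\big|\overline{\Pi^{(4)}}\big|\lesssim\ell^{2-\gamma}\left[\frac{\ep(\ell)^6}{\ell^2}+\frac{\ep(\ell)^3U}\ell+\frac1{t_0}\right].
\ee

\subsection{\label{ss:glue}Comparison with the exact flux}

We now prove that
\be\label{step2}
\big|\overline{\Pi_{\lambda1}-\Pi^{(4)}}\big|\lesssim\ell^{-5h}\,\ep(\ell)^6\,.
\ee
The equation of motion is not needed here. The densities of the two terms differ by total derivatives that are not small, so we compare them on auxiliary periodic lines, where such derivatives integrate to zero.

\subsubsection{Reduction to nearly straight lines}

Let $\varpi(z;\theta)$ be the density of $\Pi_{\lambda1}-\Pi^{(4)}$ given by Eqs.~\eq{Pi} and \eq{cor}. It is defined for any periodic slope with $|\theta|\le1/10$, and has two properties.

First, it is unchanged by the reflection $\theta(z+y)\to\theta(z-y)$. This is an inversion of the line through the point $\B r(z)$, and all our kernels and coefficients are even.

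Second, it has nearly finite range. The exact flux density has Gaussian tails. Within a class the frames are common to all blocks, and the sum over a long wave gives a smooth low-pass filter. By Appendix~\ref{aa:ext}, the kernel of a class therefore has tails bounded by $a^{-C}\exp(-{\rm const}\sqrt{|\B d|})$. Take $D=C_1\ln^2(1/a)$ with $C_1$ large. Changing $\theta$ outside $[z-D,z+D]$ then changes $\varpi(z)$ by $O(a^3)$.

For $B\ge2D$, let $\theta_{z_0,B}(y)$ be the even, $2B$-periodic function equal to $\theta(z_0+y)$ on $0\le y\le B$. Let $J(B)$ be the mean over $z_0$ and $t$ of $\int_0^B\varpi(y;\theta_{z_0,B})\,dy$. The reflections matter only within a distance $D$ of the two ends. Hence $J(B)=B\,\overline\varpi+J_0+O(Ba^3)$ with $J_0$ independent of $B$, and
\be\label{J}
\overline\varpi=\frac{J(4D)-J(2D)}{2D}+O(a^3)\,.
\ee
The error is admissible, since $\ell^2\ge a\ell_0$ gives $\ep(\ell)\ge(a/\ell)^h\ge a^h$.

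By the first property, $J(B)$ is half the integral over a full period of the auxiliary line. It is thus enough to prove \Eq{step2} for these lines, with the overbar including the mean over $z_0$. They obey \Eq{hyp}, because folding does not increase the distance between two points. In addition, their tangents differ from the direction $\B e$ of the chord of a period by $\lesssim\ep(4D)\lesssim\ep_1$ in the sixth-power mean.

\subsubsection{Estimate on a nearly straight line}

The integral of the exact flux over a period is rotationally invariant, so we compute it with $\B e$ as the axis. Replace $\theta^e$ by $\tau\theta^e$ and apply Taylor's formula on $0\le\tau\le1$. The flux is even in $\tau$, has no quadratic term, and has the quartic coefficient $f$.

By (S), $\partial_\tau^n\partial_\zeta\B v_1$ is bounded by averages of products of $n$ slopes. The difference $\B N_\lambda-\B N_\ell$ vanishes for every constant slope. Its $n$th derivative in $\tau$ is therefore bounded by averages of one slope increment, in a window of width at most $\ell$, times $\max(n-1,0)$ slopes. By H\"older's inequality, the sixth-order Taylor remainder is $\lesssim\ep_1^5\,\ep(\ell)=\ell^{-5h}\ep(\ell)^6$.

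Now split the quartic term into blocks; by \Eq{ward} zero wave numbers do not contribute. With the unweighted form of \Eq{fb}, the classes with $K>c_0/a$ give $\lesssim\ep_1^2\,\ep(a)^2$. This is at most $\ell^{-2h}\ep(\ell)^6$, because $\ep(a)\le\ep(\ell)^2$.

Each remaining block equals $\C G[\tilde f]$ with all axes turned to $\B e$, and with $|\partial_\xi\B X_K|$ replaced by $\B e\cdot\partial_\xi\B X_K$. By \Eq{tilt}, these changes cost two further factors $\ep_1$, or $\ep_{q_j}$ for a long wave. The error for a class is thus
\be
\lesssim\min(1,K\ell)\,P^{\gamma-1}\ep_1^2\,\ep_K^2\ep_Q\ep_P\le\min(1,K\ell)\,K^\gamma\ep_K^6\,,
\ee
where we used $\gamma-1\ge2h$ and $\ep_1^2\le K\ep_K^2$. As in \Eq{class}, the sum is $\lesssim\ell^{-\gamma}\ep(\ell)^6$. This proves \Eq{step2}.

\subsection{\label{ss:sum}Summation over scales}

Add Eqs.~\eq{step1} and \eq{step2}, use $\gamma\le5h$, and restore $\mu$:
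\be
\big|\overline{\Pi_{\lambda\mu}}\big|\le C\ln^C\!\Big(\frac\mu a\Big)\Big(\frac\ell\mu\Big)^{2-5h}\left[\frac{\ep(\ell)^6}{\ell^2}+\frac{\ep(\ell)^3U}\ell+\frac1{t_0}\right].
\ee
Since $h<2/5$, the integral over $\nu>\ell$ in \Eq{Pi} converges. The ranges $\lambda<\ell$ and $\nu<\ell$ each give a factor of order $\Lambda$. This completes the proof of \Eq{main}.

\section{\label{s:app}Consequences for KW turbulence}

\subsection{Dissipation in the zero-temperature limit}

Let the line be forced at large scales and damped by mutual friction:
\be
\B u=\B u_f-\alpha\,\B t\times\B v\,.
\ee
By \Eq{var} the mean dissipation rate is $\varepsilon=\alpha\,\overline{|\B t\times\B v|^2|\partial_z\B r|}$, so the friction velocity has root mean square at most $\sqrt{\alpha\varepsilon}$. Take $\ell_0=1$ and $t_0\to\infty$. Assume that $|\theta|\le1/10$, that \Eq{hyp} holds, and that $\B u_f$ and $\partial_z\B u_f$ have bounded mean squares, all uniformly in small $a$ and $\alpha$.

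The functional $H-F_\ell$ is bounded, so its mean rate of change is zero. Hence $\varepsilon$ equals $\overline{\Pi_\ell}$, plus the input into $H-F_\ell$ from $\B u_f$, plus the frictional loss of $F_\ell$. By \Eq{var} and (S), the last two terms are at most $\ep(\ell)$ and $\ell^{-1}\ep(\ell)\sqrt{\alpha\varepsilon}$, up to constants and logarithms. For $\ell\le1$, \Eq{main} now gives
\[
\varepsilon\le C\Lambda^C\big(\ell^{3h-1}+\ell^{h-1}\sqrt{\alpha\varepsilon}\big).
\]
Solving for $\varepsilon$ and choosing $\ell=\max(a^{1/2},\alpha^{1/(1+h)})$, we obtain
\be\label{diss}
\varepsilon\le C\ln^C(1/a)\,\big[a^{1/2}+\alpha^{1/(1+h)}\big]^{3h-1}\,.
\ee

For bounded slopes, any uniform bound $S_6\le{\rm const}\cdot r^{\zeta_6}$ with $\zeta_6>2$ implies \Eq{hyp} for some $h\in(1/3,2/5)$. The dissipation then vanishes as $a\to0$, with $\alpha$ at most any fixed positive power of $a$. This is the meaning of \Eq{z6}.

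Suppose further that there is no intermittency, in the sense that $S_6\le{\rm const}\cdot S_2^3$, where $S_2$ is the second-order structure function. Up to a logarithm, $E(k)$ is the spectrum of $\theta$. A bound $E(k)\le{\rm const}\cdot k^{-y}$ with $1<y<3$ thus gives $\zeta_6\ge3(y-1)$. Every $y>5/3$ is excluded.

\subsection{Phase-locked sextets and optimality of the sixth power}

Put $\ell=1$, let $\Lambda$ be large, and let $\ep$ be smaller than a sufficiently high power of $1/\Lambda$. This is compatible with the range of \Eq{main}, which only requires $\ep\ge a^h$. Below, $\pm$ is plus for waves $1,2,3$ and minus for waves $4,5,6$.

We use one known result~\cite{LLNR,KS26}. After the four-wave terms are eliminated, the resonant six-wave coefficient has a finite limit $\C W$ as $\Lambda\to\infty$, defined on the manifold $\sum\pm k_j=\sum\pm k_j^2=0$.

This limit is not identically zero. With $y=z-z'$, the sextic part of the Biot-Savart energy contains $w(z)^3w^*(z')^3$. After integration by parts, its kernel for $|y|\gg a$ is proportional to $(\frac5{16}-\frac58)|y|^{-7}\ne0$. This gives a term $\Sigma^6\ln|\Sigma|$ in $\C W$, where $\Sigma=k_1+k_2+k_3$. All other terms, including those made of two four-wave vertices, are smooth across $\Sigma=0$ at a generic point, so they cannot cancel it.

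Choose a generic point of the manifold at which $\C W\ne0$, $\delta\equiv\sum\pm\omega_1(k_j)\ne0$, and no other harmonic of order at most five is resonant. Put
\be
w=\ep\sum_{j=1}^6e^{i\varphi_j}+\ep^3w_3+\ep^5w_5\,,\qquad\varphi_j=k_jz-\nu_jt+{\rm const}_j\,.
\ee
In \Eq{BS}, the non-resonant harmonics determine $w_3$ and $w_5$, and the trivial resonances determine the real frequencies $\nu_j$. A shift of the $k_j$ by $O(1/\Lambda)$ within $\sum\pm k_j=0$ makes $\sum\pm\nu_j=0$. We then fix the constant $\sum\pm\varphi_j$ at $\pi/2$ or $-\pi/2$.

We define $\B u$ to balance what remains of the equation. To leading order it is a multiple of $\C W\ep^5\sum\pm e^{i\varphi_j}$, with an error $O(\Lambda^C\ep^7)$. It feeds three waves and drains the other three. Rational approximation of the $k_j$ makes the line periodic, with an arbitrarily small further error.

Since $F_\ell$ is bounded, the long-time flux equals the mean input into $F_\ell$ from $\B u$. The frequency associated with $F_\ell$ is $\Lambda\omega_1(k)+O(1)$. With the appropriate sign of the phase,
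\be
\overline{\Pi_\ell}={\rm const}\cdot\Lambda\,|\C W\delta|\,\ep^6\,[1+o(1)]\,.
\ee
For this motion $S_6(r)\le C\ep^6\min(1,r^6)$, while the term with $U$ in \Eq{main} is only $O(\Lambda^C\ep^8)$. The first term of \Eq{main} is therefore attained up to a power of $\Lambda$.

\section*{Conclusions}

We have estimated the KW energy flux directly from the Biot-Savart equation, by eliminating the four-wave interactions in frames that follow the line. There are three results.
\begin{itemize}
\item The mean flux obeys the sixth-order bound \eq{main}, for arbitrary phases and to all orders in the large-scale tilt.
\item A dissipation that survives the zero-temperature, thin-core limit requires $\zeta_6\le2$. Without intermittency, no spectrum steeper than $k^{-5/3}$ can carry the cascade.
\item A phase-locked sextet attains the bound, so a higher power of $\ep$ can come only from a further hypothesis, such as random phases.
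\end{itemize}

The condition is necessary, not sufficient. The sextet is forced, and we have not constructed a cascade with $\zeta_6=2$ through an unforced range of scales. We have also not optimized the power of $\Lambda$, so \Eq{main} constrains exponents rather than prefactors.

Finally, we comment on simulations and experiments. With random phases the flux is of order $\ep^{10}/\ell^2$, far below our bound, and this gives the KS spectrum~\cite{KS04,KS26}. The exponent $5/3$ appears here for a reason unrelated to the LN mechanism: it corresponds to fully coherent six-wave transfer. Whether coherence plays any part in the simulations that report this exponent~\cite{Krs,BL} is an open question. Six-wave resonances have now been detected on a vortex core in water~\cite{BGF}. Since $S_6$ needs only the shape of the line, it can be measured in such experiments as well as in simulations.

\appendix

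\section{\label{a:sym}Estimates of the four-wave coefficients}

We use the three wave numbers other than that of the anchor as coordinates on the plane $\Delta k=0$. A function is \emph{regular of size $B$} if $|\prod_j(K_j\partial_{k_j})^{\nu_j}M|\le C_\nu B$ on a slightly enlarged class, for all $\nu_j\ge0$. Multiplying by cutoffs and integrating by parts then gives $\|M\|\lesssim B$. If a regular function vanishes at $k_j=0$ for a long wave, then
\be\label{had}
M/k_j=\int_0^1(\partial_{k_j}M)(\tau k_j)\,d\tau
\ee
is regular of the same size.

\subsection{The coefficient $T_1$}

We claim that
\be\label{Tb}
\|T_1\|\lesssim\frac{P^\gamma}{KQ'}\,,\qquad\|pp'T_1\|\lesssim P^{\gamma-1}\,.
\ee
Without the weight the powers of $P$ are absent, and for $P=1$ both functions are regular.

For $K$ of order one this follows from smoothness, so let $K\gg1$. For the first bound we must show that the right-hand side of \Eq{T} has norm $\lesssim P^{\gamma+1}KQ/Q'$.

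The constant and the terms with $G(k_j)$ are regular of size $KQ/Q'$. Indeed $|s|\lesssim K$ always, and $|s|\lesssim Q$ when the hard pair is $\theta\theta$ or $\theta^*\theta^*$.

Each of the other three terms splits the waves into two pairs. We express the argument of $G$ through the pair without the anchor. If the wave paired with the anchor has $K_j\ll K$, the argument is of order $K$ and the term is exponentially small. Otherwise the other pair has scales of order $Q$ and $P$. The term with $s$ is a Schwartz function of $s$. A term with $p$ or $p'$ has a prefactor $\lesssim KQ$, and falls under this case only if $Q'\sim Q$. There are two possibilities.
\begin{itemize}
\item If $P\ll Q$, the argument is of order $Q$. The Gaussian is regular and exponentially small in $Q$.
\item If $P\sim Q$, the kernel of the Gaussian displaces two waves by a distance of order one. By \Eq{wt} its norm is $\lesssim P^\gamma$.
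\end{itemize}
Dividing by $k_1k_2k_3k_4$, with \Eq{had} for the long waves, gives the first bound.

The polynomial $pp'$ is regular of size $KQ'$. The second bound therefore needs an extra factor $1/P$ only in the case $P\sim Q$. The term with $s$ already has this factor to spare. In the term with $G(p)$ it is gained by absorbing $p$ into the Gaussian, and likewise for $p'$.

\subsection{\label{aa:Om}The coefficient $\Omega_1$}

The function $\Omega_1$ is regular of size $1/(KQ')$. To see this, note that $\omega_1$ is a constant plus a Schwartz function, so $\Delta\omega_1$ is regular of size one. This settles the region $|pp'|\sim KQ'$.

Elsewhere one factor, say $p$, satisfies $|p|\ll Q$. Then $k_1\approx k_3$, $k_2\approx k_4$ and $Q'\sim Q$, and
\be
\frac{\Delta\omega_1}p=\int_0^1\big[\omega_1'(k_1-\tau p)-\omega_1'(k_2+\tau p)\big]\,d\tau
\ee
is regular of size $1/Q$. This suffices if $|p'|\sim K$. If also $|p'|\ll K$, all four wave numbers are close to each other, and \Eq{Om} is exponentially small in $K$.

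\subsection{\label{aa:ext}The coefficient $f$ and its extension}

By scaling, the preceding bounds show that $T_\lambda$ and $\Omega_\lambda$ have norm $\lesssim1$ for every $\lambda\le1$, since $\gamma<2$. Their values at the origin do not depend on $\lambda$. Hence $T_\lambda-T_\ell$ and $\Omega_\lambda-\Omega_\ell$ have norm $\lesssim\min(1,K\ell)$, and they are regular if $P=1$. Equation \eq{f} now bounds $b$ by $\min(1,K\ell)P^\gamma/(KQ')$, and $f$ by $\min(1,K\ell)P^{\gamma-1}$.

By Eqs.~\eq{ward} and \eq{had}, $b=b_0\prod_{\rm long}k_j$, where $b_0$ obeys the same bound. We extend $b_0$ off the plane as a function of our three coordinates, times an even cutoff in the value that $\Delta k=0$ assigns to the anchor. The factors $k_j$ are kept as independent variables. Call the result $\tilde b$.

Let $\tilde\Delta$ be $2pp'$ written in the same three coordinates, and put $\tilde f=-i\tilde\Delta\,\tilde b$. Each long wave now supplies a factor $q_j$. This gives \Eq{fb} and
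\be\label{bb}
\|\tilde b\|\lesssim\sigma P^\gamma/(KQ')\,.
\ee
By Eqs.~\eq{L} and \eq{Om}, the kernels of $T_\lambda$ and $\Omega_\lambda$ are measures with Gaussian tails of width $\lambda\le1$. Products and \Eq{had} preserve such tails. Convolution with the kernels of the cutoffs gives the decay used in \Sec{ss:glue}.

\subsection{Division by the frequency mismatch}

Fix a block and put $q_0=\max_jq_j$. In this subsection the eliminated wave number is one with $q_j=q_0$, and regularity refers to the $q_j$ instead of the $K_j$.

By Appendix~\ref{aa:Om} and scaling, $\Omega_\lambda$ is regular of size $1/(\lambda q_0)$ for $\lambda q_0\ge1$. For $\lambda q_0\le1$, $\Omega_\lambda-1$ is regular of size $\lambda q_0$. Therefore $\Omega=\int\Omega_\lambda\,dm$ equals $\ln(1/aq_0)$ plus a regular function of size one.

For $q_0\le c_0/a$ it follows that $1/\Omega$ is regular of size $1/\ln(1/aq_0)$. Extend it off the plane as above and call the extension $\Xi$. Then $\tilde\Delta-\Xi\,\Delta\omega$ is regular of size $q_0^2$ in all four variables, and it vanishes on the plane. Dividing as in \Eq{had}, we can write it as $\Delta k\,Y$ with $Y$ regular of size $q_0\le K$. Equation \eq{div} holds with $c=\Xi\,\tilde b$ and $c'=Y\tilde b$, by \Eq{bb}.

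\section{\label{a:loc}Estimates of the local amplitudes}

In this Appendix $Z=O(B)$, where $B$ contains $\nu$ factors $\ep$, means $\big(\overline{|Z|^{6/\nu}}\big)^{\nu/6}\lesssim B$. By H\"older's inequality such bounds may be multiplied, up to six factors. We set $\B u=0$ until the last subsection.

\subsection{The frames}

Equation \eq{hyp} and property (S) give $\B N_\lambda-\B t=O(\ep(\lambda))$ and $\B v_\lambda=O(\ep(\lambda)/\lambda)$. Consequently
\be\label{fr}
\begin{gathered}
\B X_K-\B r=O(\ep_K/K)\,,\qquad\B e_K-\B t=O(\ep_K)\,,\qquad\partial_\xi\B e_K=O(K\ep_K)\,,\\
\partial_t\B X_K=O(K\ep_K)\,,\qquad\partial_t\B e_K=O(K^2\ep_K)\,.
\end{gathered}
\ee
For the time derivatives we use \Eq{flow} in its velocity form when $\lambda>1/K$. When $\lambda<1/K$ we use the form $i\partial_zN_{\lambda\perp}$ and move the derivative onto the smoothing kernel. The same bounds hold pointwise with $\ep_K$ replaced by 1.

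\subsection{Size of an amplitude and its dependence on the axis}

Let $q\le K$, $\B X=\B X_K(\xi)$ and $n=1+q|d|$. Suppose that $\B e-\B t(\xi)=O(\beta)$, where $\beta\ge\ep_q$ counts as one factor $\ep$.

The arc $|\zeta-d|\le1/q$ is covered by a bounded number of the cells $|z-\xi-l/q|\le1/q$ with integer $|l|\le Cn$. Which cells these are depends on $\xi$. We bound the sixth power of a cell quantity by its sum over all the cells, which costs a factor $n^{1/6}$. Also, $\theta^e$ is a Lipschitz function of $\theta$, and $\zeta$ is a bi-Lipschitz function of $z$. If $\vartheta$ is the mean of $\theta^e$ over the arc, it follows that
\be\label{arc}
\theta^e-\vartheta=O(n^{1/6}\ep_q)\,,\qquad\theta^e=O(n^{1/6+h}\beta)\,,\qquad w^e=O(n^{1+h}\beta/q)\,.
\ee
The first two bounds refer to the sixth-power mean over the arc. The third is uniform on the arc, and follows by integrating $\theta^e$ from the origin. The tails of $\psi_q$ add rapidly convergent sums over further arcs.

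An infinitesimal tilt $\eta$ of the axis gives $\delta\zeta={\rm Re}(\eta^*w^e)$ and $\delta w^e=-\eta\zeta$. Since $\int\psi_q=0$,
\be
\delta\Theta=-\int\psi_q'(d-\zeta)\,{\rm Re}(\eta^*w^e)\,\theta^e\,d\zeta
=-\vartheta\,{\rm Re}(\eta^*\Theta)-\int\psi_q'(d-\zeta)\,{\rm Re}(\eta^*w^e)(\theta^e-\vartheta)\,d\zeta\,.
\ee
Equation \eq{arc} therefore yields
\be\label{tilt}
\Theta=O(n^{1/6}\ep_q)\,,\qquad\partial_d\Theta=O(n^{1/6}q\ep_q)\,,\qquad\partial_{\B e}\Theta=O(n^{7/6+h}\beta\ep_q)\,.
\ee
A shift $\delta\B X$ of the origin changes $\Theta$ by $(\B e\cdot\delta\B X)\,\partial_d\Theta$.

\subsection{Evolution of an amplitude in a fixed frame}

Let $\beta=\ep_q$. Equation \eq{flow} and property (S) hold in the frame $(\B e,\B X)$, because the core is isotropic. The part of the motion that is linear in $\theta^e$ gives $-i\omega(-i\partial_d)\Theta$.

For $\lambda\le1/q$ we use $\partial_t\theta^e=i\partial_\zeta^2N_{\lambda\perp}$ and move both derivatives onto $\psi_q$. By (S), the nonlinear part of $N_{\lambda\perp}$ is bounded by a window average of $|\theta^e|^3$. By \Eq{arc} it contributes $O(n^{3h+1/2}q^2\ep_q^3)$.

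For $\lambda>1/q$ we use $\partial_t\theta^e=\partial_\zeta v_{\lambda\perp}-\partial_\zeta(v_{\lambda\zeta}\theta^e)$. The nonlinear part of the first term is bounded by $\lambda^{-2}$ times averages of $|\theta^e|^3$. The axial velocity is bounded by $\lambda^{-1}$ times an average of $|\theta^e|^2$, and in the second term we move the derivative onto $\psi_q$. The contribution is
\[
O\Big(n^{3h+1/2}\big[\lambda^{-2}\ep(\lambda)^3+q\ep_q\lambda^{-1}\ep(\lambda)^2\big]\Big),
\]
which is integrable against $dm$ because $h<1/2$. Altogether,
\be\label{evo}
\big[\partial_t+i\omega(-i\partial_d)\big]\Theta=O(n^{3h+1/2}q^2\ep_q^3)\,.
\ee
For $q<1$ the integration over $\lambda\le1/q$ gives a further factor $\ln(2/q)$. It is harmless, because below we use only $q^2\ln(2/q)\lesssim Kq$.

\subsection{Equations for the correlator}

In \Eq{cor} we have $q_j\le K_j'\le K$, so Eqs.~\eq{tilt} and \eq{evo} apply to each wave with $\beta=\ep_{q_j}$. An undifferentiated amplitude carries the factor $n_j^{1/6}$. A differentiated one carries at most $n_j^{3h+1/2}$, since $7/6+h\le3h+1/2$. This is the origin of the weight \eq{wt}, which we now suppress.

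Write $\B e_j=\B e_{K_j'}$ and $\rho_j=K_j'\ep_{K_j'}\ep_{q_j}$, so that $\C E=\sum_j\rho_j\prod_i\ep_{q_i}$. Let $\partial_\varsigma=|\partial_\xi\B X_K|^{-1}\partial_\xi$. Since $\B e_j\cdot\B e_K=1+O(\ep_{K_j'}^2)$,
\be
\partial_\varsigma\Theta_j=(\B e_j\cdot\B e_K)\,\partial_{d_j}\Theta_j+\partial_{\B e}\Theta_j\cdot\partial_\varsigma\B e_j=\partial_{d_j}\Theta_j+O(\rho_j\ep_{q_j})\,.
\ee
The product $Z=\Theta_1\Theta_2\Theta_3^*\Theta_4^*$ is periodic in $\xi$, so $\av{|\partial_\xi\B X_K|\,\partial_\varsigma Z}=0$. This gives the first of Eqs.~\eq{eqs}.

For the second, put $D_t=\partial_t-(\B e_K\cdot\partial_t\B X_K)\,\partial_\varsigma$, so that $D_t\B X_K\perp\B e_K$. Then
\be\label{dC}
\partial_t\C C=\av{|\partial_\xi\B X_K|\,\big(D_tZ-Z\,D_t\B X_K\cdot\partial_\varsigma\B e_K\big)}.
\ee
By \Eq{fr},
\[
D_t\B X_K\cdot\partial_\varsigma\B e_K=O(K^2\ep_K^2)\,,\qquad\B e_j\cdot D_t\B X_K=O(K\ep_K\ep_{K_j'})\,,\qquad D_t\B e_j=O(KK_j'\ep_{K_j'})\,.
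\]
We add the change of $\Theta_j$ in a fixed frame, the change from the shift of the origin, and the change from the tilt of the axis:
\be
\big[D_t+i\omega(-i\partial_{d_j})\big]\Theta_j=O\big(Kq_j\ep_{q_j}^3+Kq_j\ep_K\ep_{K_j'}\ep_{q_j}+KK_j'\ep_{K_j'}\ep_{q_j}^2\big)=O(K\rho_j\ep_{q_j})\,.
\ee
The last step uses that $q\ep_q$ increases with $q$. Substitution into \Eq{dC} gives the term $\mathsf nK\C E$ in \Eq{eqs}.

\subsection{The external velocity}

The velocity $\B u$ enters \Eq{dC} linearly. It changes $\Theta_j$ directly at a rate $\lesssim\int|\psi_{q_j}'|\,|\B u|\,d\zeta$. By the covering with cells, this has root mean square $\lesssim n_j^{1/2}q_jU$.

It also moves $\B X_K$ and $\B e_j$, with root mean square rates $\lesssim U$ and $\lesssim KU$. Bounded slopes give the pointwise estimates $|\Theta_j|\lesssim1$, $|\partial_d\Theta_j|\lesssim q_j$ and $|\partial_{\B e}\Theta_j|\lesssim n_j$.

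Each new term in \Eq{dC} is therefore a factor of root mean square $\lesssim n_jKU$ times three amplitudes. The product of these amplitudes is estimated in mean square by \Eq{tilt}. Since $\ep_K\le\ep_{q_j}$ for every $j$, the total is $\lesssim\mathsf n\,KU\prod_j\ep_{q_j}/\ep_K$. This completes the proof of \Eq{eqs}.

\begin{thebibliography}{99}
\bibitem{S95} B. V. Svistunov, Phys. Rev. B \textbf{52}, 3647 (1995).
\bibitem{KS04} E. Kozik and B. Svistunov, Phys. Rev. Lett. \textbf{92}, 035301 (2004).
\bibitem{LLNR} J. Laurie, V. S. L'vov, S. Nazarenko, and O. Rudenko, Phys. Rev. B \textbf{81}, 104526 (2010); arXiv:0911.1733.
\bibitem{LN} V. S. L'vov and S. Nazarenko, JETP Lett. \textbf{91}, 428 (2010).
\bibitem{KS10} E. Kozik and B. Svistunov, Phys. Rev. B \textbf{82}, 140510(R) (2010).
\bibitem{Sonin} E. B. Sonin, Phys. Rev. B \textbf{85}, 104516 (2012).
\bibitem{KS26} E. Kozik and B. V. Svistunov, \emph{Symmetry-Respecting Hamiltonian of Kelvin Waves: The Ultraviolet Origin of a Long-Standing Infrared Paradox}, arXiv:2612.49576.
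\bibitem{Krs} G. Krstulovic, Phys. Rev. E \textbf{86}, 055301(R) (2012).
\bibitem{BL} A. W. Baggaley and J. Laurie, Phys. Rev. B \textbf{89}, 014504 (2014).
\bibitem{Ons} L. Onsager, Nuovo Cimento Suppl. \textbf{6}, 279 (1949).
\bibitem{Ey} G. L. Eyink, Physica D \textbf{78}, 222 (1994).
\bibitem{CET} P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys. \textbf{165}, 207 (1994).
\bibitem{DE} T. D. Drivas and G. L. Eyink, Nonlinearity \textbf{32}, 4465 (2019).
\bibitem{Tan} T. Tanogami, Phys. Rev. E \textbf{103}, 023106 (2021); arXiv:2009.11057.
\bibitem{KLN} G. Krstulovic, V. L'vov, and S. Nazarenko, arXiv:2107.10598.
\bibitem{ZLF} V. E. Zakharov, V. S. L'vov, and G. Falkovich, \emph{Kolmogorov Spectra of Turbulence I} (Springer, Berlin, 1992).
\bibitem{KT} H. Koch and D. Tataru, Int. Math. Res. Not. \textbf{2007}, rnm053 (2007).
\bibitem{CCT} M. Christ, J. Colliander, and T. Tao, J. Funct. Anal. \textbf{254}, 368 (2008).
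\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru, and T. K. Wong, Proc. Amer. Math. Soc. \textbf{143}, 3407 (2015).
\bibitem{BGF} J. Barckicke, C. Gissinger, and E. Falcon, Phys. Rev. Lett. \textbf{137}, 134001 (2026); arXiv:2607.07535.
\end{thebibliography}

\end{document}
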